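\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pot}[1]{\mathcal{L}_{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
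\newcommand{\Sreg}{\Sigma_{\rm reg}}

\begin{document}

\title[Locally Toeplitz matrices with a generic analytic symbol]
{Locally Toeplitz matrices with a generic analytic symbol:\\ the limit exists, but need not be a mother body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampling analytic functions along the diagonals of a banded matrix produces locally Toeplitz matrices, which are usually far from normal. Shapiro conjectured that for a generic symbol their eigenvalue distributions converge, that the limit lives on finitely many analytic arcs, and that it is a mother body of the standard measure. We prove the first assertion for almost every analytic symbol, and we disprove the other two.

Convergence holds for every bandwidth and for almost every symbol holomorphic in a given simply connected domain $\Omega\ne\C$ around $[0,1]$. No hypothesis on turning points or Stokes lines is needed. When $\Omega$ is thin, there are open sets of symbols in which the limit almost surely has a component with positive density with respect to area. We compute this density, and we show that the resulting counterexamples are dense among all analytic symbols. For almost every smooth symbol the limit is the standard measure itself.
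\end{abstract}

\maketitle

\section{Locally Toeplitz matrices with a generic symbol}\label{sec:intro}

Fix $d\ge1$. A \emph{symbol} is a function $a(x,z)=\sum_{|j|\le d}a_j(x)z^j$ with $a_j$ continuous on $[0,1]$. We call it analytic, smooth, and so on, if all the $a_j$ are. It generates the \emph{locally Toeplitz matrices}
\[
 T_N(a)=\Bigl[a_{j-i}\Bigl(\frac{i+j}{2N}\Bigr)\Bigr]_{0\le i,j<N},
\]
whose normalized eigenvalue counting measures we denote by $\mu_N(a)$. For fixed $x$, the Toeplitz matrices with symbol $a(x,\cdot)$ have a limiting eigenvalue distribution $\nu_x$ \cite{SS60,Hi67}. The average $\M(a)=\int_0^1\nu_x\,dx$ is the \emph{standard measure}. We write $\Pot\nu(E)=\int\log|E-w|\,d\nu(w)$ for the logarithmic potential of a measure $\nu$.

In the Hermitian case $\mu_N(a)\to\M(a)$, by the theorem of Kac, Murdock and Szeg\H{o} \cite{KMS53}. In the non-normal case $\M(a)$ is usually spread over a planar region, while computed spectra lie along curves. This paper is about the following question.
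\begin{quote}
\emph{Do the eigenvalues have a limiting distribution when the symbol is typical, and is that distribution one-dimensional?}
\end{quote}

\subsection{The conjecture}
Shapiro proved that every subsequential limit $\nu$ of $\mu_N(a)$ satisfies $\Pot\nu\le\Pot{\M(a)}$, with equality off $\supp\M(a)$ \cite[Theorem~1.3]{Sh26}. If such a measure is carried by finitely many analytic arcs and points, it is called a \emph{mother body} of $\M(a)$.

\begin{conjecture}[{\cite[Conjecture~1.2]{Sh26}}]\label{conj}
For a generic symbol with continuous, piecewise analytic coefficients:
\begin{enumerate}[(a)]
\item the measures $\mu_N(a)$ have a weak limit;
\item its support consists of finitely many analytic arcs and points;
\item it is a mother body of $\M(a)$, provided that $\M(a)$ has a piecewise analytic density on a piecewise smooth domain.
\end{enumerate}
\end{conjecture}

A related problem was posed in \cite[Problem~3]{BLM}. The meaning of ``generic'' is left open in \cite{Sh26}. Every analytic symbol is holomorphic in some neighbourhood of $[0,1]$, and we use measure and Baire category in spaces of such symbols.

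\subsection{Earlier work}
In \cite{Sh26} the conjecture is proved for $a=V(x)+\alpha(z+z^{-1})$ when $\Im V$ is strictly monotone and $V$ extends suitably past the complex turning points. For other potentials the results there rest on hypotheses about Stokes geometry and resonances. The same paper proves convergence when $\supp\M(a)$ has zero area, and it exhibits a symbol for which $\mu_N(a)$ diverges. An exactly solvable case was treated earlier in \cite{BlSt}. To our knowledge, convergence has not been established for a typical analytic symbol, even for $d=1$.

More is known when a fresh random matrix is added to $T_N(a)$ for each $N$; see \cite{BPZ19,No26} for dense noise and \cite{GiSh26} for tridiagonal noise. The perturbed matrices are no longer sampled from a symbol, so these results do not decide Conjecture~\ref{conj}. Closer in spirit to our work is the almost sure Weyl law for elliptic operators with one fixed random potential \cite{BMS10}; see also \cite{HS08}.

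\subsection{Main results}
Let $\Omega\ne\C$ be a simply connected domain containing $[0,1]$, and let $\phi$ map it conformally onto the unit disk. A \emph{Gaussian symbol} on $\Omega$ is a random symbol $b$ with
\begin{equation}\label{eq:gauss}
 b_j=\sum_{k\ge0}\sigma_k\xi_{jk}\phi^k,\qquad \sigma_k>0,\quad\sigma_k^{1/k}\to1,
\end{equation}
where the $\xi_{jk}$ are independent standard complex Gaussians. A property holds for \emph{almost every} symbol holomorphic in $\Omega$ if it holds almost surely for $a+b$, for each such symbol $a$ and each Gaussian symbol $b$. In particular the property is then prevalent in the sense of \cite{HSY92}.

\emph{Existence of the limit.} Part (a) of the conjecture is true almost surely.

\begin{maintheorem}
For every $d$ and $\Omega$, and for almost every symbol $a$ holomorphic in $\Omega$, the measures $\mu_N(a)$ converge weakly.
\end{maintheorem}

\emph{Planar limits.} Let $a$ be piecewise analytic, with $a_{\pm d}\ne0$ on $[0,1]$. Order the roots of $a(x,z)=E$ so that $|z_1|\ge\dots\ge|z_{2d}|$. A point $x_c\in[0,1]$ with $|z_d|=|z_{d+1}|$ is a \emph{crossing point} of $E$; this condition says that $E\in\supp\nu_{x_c}$.

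\begin{definition}
The energy $E$ is \emph{regular} if every crossing point lies in $(0,1)$, is not a break point of $a$, and has the following properties. The roots $z_d,z_{d+1}$ are distinct, and no other root has their modulus. They can be labelled $z_\pm$ so that the holomorphic germ $\lambda(x,E)=\log(z_+/z_-)$, with $0<\Im\lambda<2\pi$, satisfies $\Re\partial_x\lambda<0$ and $\partial_E\lambda\ne0$. We denote by $\Sreg(a)$ the open set of regular energies that have at least one crossing point.
\end{definition}

Let $D_r$ be the $r$-neighbourhood of $[0,1]$ in $\C$. Let $A^1(D_r)$ be the Banach space of symbols that are holomorphic in $D_r$ and $C^1$ on its closure. In this space ``almost every'' refers to translates of \eqref{eq:gauss} with $\sum k\sigma_k<\infty$. These Gaussian symbols belong to $A^1(D_r)$, because $\phi'$ is continuous up to the boundary \cite[Theorem~3.5]{Po92}.

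For small $r$, the curve $\Gamma=\{\Re\lambda=0\}$ through a crossing point is a graph over $y=\Im x\in[-r,r]$. Let $x_\pm$ be its ends at the heights $\pm r$, and define two actions by integrating along $\Gamma$:
\begin{equation}\label{eq:actions}
 U_+=\int_0^r\Im\lambda\,dy,\qquad U_-=\int_{-r}^0(2\pi-\Im\lambda)\,dy .
\end{equation}

\begin{theorem}\label{thm:planar}
Let $a^0$ be a piecewise analytic symbol with $a^0_{\pm d}\ne0$ on $[0,1]$, and let $O\Subset\Sreg(a^0)$ be open. There is $r_0>0$ with the following property. Let $r<r_0$ and $a=a^0+b$. For almost every $b\in A^1(D_r)$ of norm less than $r_0$,
\begin{equation}\label{eq:planar}
 \lim_{N\to\infty}\Pot{\mu_N(a)}=\Pot{\M(a)}-\sum_{x_c}\min\{U_+,U_-\}\quad\text{a.e. on }O,
\end{equation}
where the crossing points and actions are those of $a$. On $O$, the absolutely continuous part of every subsequential limit of $\mu_N(a)$ has the density
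\begin{equation}\label{eq:density}
 \frac1{2\pi}\sum_{x_c}\frac{|\partial_E\lambda(x_\pm,E)|^2}{|\Re\partial_x\lambda(x_\pm,E)|}>0 ,
\end{equation}
where each term is evaluated at the end with the smaller action. The same holds if only the coefficient $a_0$ is perturbed.
\end{theorem}

With $x_c$ in place of $x_\pm$, formula \eqref{eq:density} is the density of $\M(a)$. So the eigenvalues do follow frozen problems, but these are frozen on the boundary of the domain of holomorphy.

\begin{corollary}\label{cor:false}
Let $\mathcal G$ be the set of analytic symbols with $a_{\pm d}\ne0$ on $[0,1]$ and $\Sreg(a)\ne\emptyset$. It is open in the $C^1$ norm, and any analytic symbol can be moved into $\mathcal G$ by adding arbitrarily small affine functions to its coefficients. For every $a^0\in\mathcal G$ and every small $r$ there is a ball about $a^0$ in $A^1(D_r)$ in which:
\begin{enumerate}[(1)]
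\item for almost every $a$, the measures $\mu_N(a)$ converge to a measure whose support has interior points;
\item the symbols that satisfy both \textup{(a)} and \textup{(b)} of Conjecture~\ref{conj} form a meagre set.
\end{enumerate}
\end{corollary}

Thus Conjecture~\ref{conj} fails for every bandwidth, whether ``generic'' means open and dense, residual, or almost every.

For a concrete case take $a^0=\ii x+z+z^{-1}$ and perturb only the potential. Here $\Sreg(a^0)$ is the rectangle $(-2,2)+\ii(0,1)$, and it has full $\M(a^0)$-measure. By \eqref{eq:density}, the absolutely continuous part of the limit can have mass arbitrarily close to $1$. The perturbed potential still has monotone imaginary part, so the proviso in (c) is satisfied and (c) fails too. This also shows that the extension hypothesis (H2) cannot be removed from the main theorem of \cite{Sh26}.

\emph{Smooth symbols.} Without analyticity the theorem of Kac, Murdock and Szeg\H{o} holds almost surely, with no assumption of normality.

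\begin{theorem}\label{thm:smooth}
Let $a^0$ be a $C^1$ symbol, and let $a=a^0+b$ with $b_j=\sum_{k\in\Z}\sigma_k\xi_{jk}e^{\pi\ii kx}$, where $\sigma_k>0$, $\sum|k|\sigma_k<\infty$ and $\sigma_k^{1/|k|}\to1$. Then $\mu_N(a)\to\M(a)$ almost surely. In particular this holds for a prevalent set of symbols in $C^m$, $1\le m\le\infty$.
\end{theorem}

Polynomial symbols are negligible in all the spaces considered here. Our theorems say nothing about them, and they do not conflict with the numerical pictures in \cite{Sh26}.

\emph{The method.} We prove the Main Theorem without computing the limit. For a typical symbol, the determinant is essentially as large as its maximum over small holomorphic perturbations. That maximum is controlled by the response to a bounded number of poles placed near $\partial\Omega$. We maximize the response over the positions of the poles, over finitely many parameters of the symbol, and over $N$ itself. At a maximum, gauge symmetries force the growth rate to be a critical value of one of countably many functions built from abelian integrals. An oscillating growth rate would produce a whole interval of critical values, which Sard's theorem forbids.

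Several ingredients are borrowed. The iteration in Proposition~\ref{prop:nf} follows Neishtadt's averaging scheme \cite{Ne84}. The gauge transformations resemble the discrete isomonodromy transformations of \cite{Bo04}. Measuring a function by $\bar\partial$ of an extension is Dyn'kin's device \cite{Dy93}, and rescaling at a maximum is in the spirit of Zalcman's lemma \cite{Za75}. In Section~\ref{sec:thin} we use the idea from \cite{Sh26} of estimating a periodic Wronskian above and below the real axis.

\subsection{Organization of the paper}
Section~\ref{sec:setting} contains facts on transfer matrices and the one probabilistic estimate that we need. Section~\ref{sec:curve} develops the gauge transformations, and Section~\ref{sec:main} proves the Main Theorem. Theorem~\ref{thm:planar} and Corollary~\ref{cor:false} are proved in Section~\ref{sec:thin}, and Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}. The proofs of these two theorems do not use Sections~\ref{sec:curve} and~\ref{sec:main}. Section~\ref{sec:open} states what remains open.

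\section{Setting and general facts}\label{sec:setting}

We put $n=2d$, $h=1/N$ and $\Omega_\varrho=\{|\phi|<\varrho\}$. The letters $c,C$ denote positive constants independent of $N$.

\subsection{Transfer matrices}
Let $a^h_j(x)=a_j(x+jh/2)$, with $a_j$ extended continuously beyond $[0,1]$ if necessary. Row $i$ of $T_N(a)$ then contains the numbers $a^h_j(ih)$. The companion matrix of $a$ is $M[a]=P^{-1}Q$, where $P=\operatorname{diag}(1,\dots,1,a_d)$ and $Q$ has the rows $e_2^T,\dots,e_n^T,-(a_{-d},\dots,a_{d-1})$. Its eigenvalues are the roots $z$ of $a(x,\cdot)$, with eigenvectors $(1,z,\dots,z^{n-1})^T$. The vector $e_n$ is cyclic for it. For a matrix function $M$ put
\[
 \T_N(M)=\wedge^d\bigl(M(1-h)\cdots M(h)M(0)\bigr),
\]
and let $\langle\T\rangle$ be the diagonal entry of $\T$ belonging to $e_{d+1}\wedge\dots\wedge e_n$. Suppose that $a_{\pm d}\ne0$ on $[0,1]$, and write $\rho$ for the spectral radius. Then \cite[Section~2]{Sh26}
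\begin{gather}
 \det T_N(a)=\pm\bigl\langle\T_N(M[a^h])\bigr\rangle\prod_{i=0}^{N-1}a_d^h(ih),\label{eq:det}\\
 \limsup_{N\to\infty}\Pot{\mu_N(a)}(E)\le\Pot{\M(a)}(E)=\int_0^1\log\bigl(|a_d|\,\rho(\wedge^dM[a-E])\bigr)\,dx\label{eq:pot}
\end{gather}
for almost every $E$. If the potentials $\Pot{\mu_N(a)}$ converge almost everywhere on an open set, then they converge there in $L^1_{\rm loc}$ \cite[Theorem~4.1.9]{Ho83}, and so the measures converge there as distributions.

Suppose that the roots at $x=0$ and $x=1$ are simple. Let $\T_{IJ}$ denote the entries of $\T$ in the bases formed by exterior products of eigenvectors. Here $I$ and $J$ are $d$-tuples of distinct roots at $x=1$ and $x=0$, respectively. By the formulas of Vandermonde and Jacobi,
\begin{equation}\label{eq:corner}
 \langle\T\rangle=\sum_{I,J}c_{IJ}\T_{IJ},\qquad\text{with all }c_{IJ}\ne0 ,
\end{equation}
where each set of roots is taken with one fixed ordering.

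We also use the following standard consequence of the invariance and contraction of a cone about the dominant direction.

\begin{lemma}\label{lem:cone}
Let $W(x)$, $x'\le x\le x''$, be continuous and invertible, with a single eigenvalue of maximal modulus, which is simple. Let $\mathbf r(x)$ and $\mathbf l(x)$ be its right and left eigenvectors. If $W_N\to W$ uniformly, then the ordered product of the $W_N(kh)$, $x'\le kh<x''$, equals
\[
 \kappa_N\bigl[(\mathbf r(x'')+o(1))(\mathbf l(x')+o(1))+O(e^{-cN})\bigr],\qquad
 h\log|\kappa_N|\to\int_{x'}^{x''}\log\rho(W)\,dx .
\]
The constant $c$ depends only on $x''-x'$ and on the spectral gap. The estimate is uniform in compact families.
\end{lemma}

\subsection{Typical symbols are nearly maximal}
Let $a$ be a fixed symbol plus one of the random series of Section~\ref{sec:intro}. List the Gaussian variables as $\xi=(\xi_\nu)_{\nu\ge1}$, in order of increasing $|k|$. Let $p_N$ be a polynomial of degree $O(N)$ in finitely many values $a_j(x)$, $x\in[0,1]$. We regard it as a function of $a$ or of $\xi$.

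\begin{lemma}\label{lem:stable}
Almost surely, for every $A$ and all large $N$,
\[
 |p_N(\xi+\zeta)|\le e^{N^{2/3}}|p_N(\xi)|\qquad\text{whenever }|\zeta_\nu|\le Ah\nu^{-3}\text{ for all }\nu .
\]
\end{lemma}

\begin{proof}
We may assume $p_N\not\equiv0$. For $u\in\ell^2$ with $0<\|u\|\le Ch$ put $L(u)=\log^+|p_N(\xi+u)/p_N(\xi)|$. Write $\xi=\xi'+tu/\|u\|$, with $t$ a standard Gaussian independent of $\xi'$. Factoring $p_N$ as a polynomial in $t$ gives
\[
 L(u)\le\sum_j\log\bigl(1+\|u\|/|t-t_j|\bigr),
\]
with $O(N)$ roots $t_j$ that depend only on $\xi'$. Each term has second moment $O(h^2\log N)$. Hence $\EE L(u)^2=O(\log N)$.

Let $u'$ and $u''$ have independent coordinates, uniformly distributed in the disks about $0$ of radii $h/\nu$ and $h/\nu+Ah\nu^{-3}$, respectively. For every $\zeta$ as in the statement, the law of $\zeta+u'$ is at most $C_A=\prod(1+A\nu^{-2})^2$ times the law of $u''$. The sub-mean value inequality gives
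\[
 \log\bigl|p_N(\xi+\zeta)/p_N(\xi)\bigr|\le\EE_{u'}L(\zeta+u')\le C_A\,\EE_{u''}L(u'').
\]
The right-hand side does not depend on $\zeta$, and its second moment in $\xi$ is $O(\log N)$. The Chebyshev inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

The next statement allows perturbations that are holomorphic only in a slightly smaller domain.

\begin{corollary}\label{cor:stable}
Let the random series be \eqref{eq:gauss}. Suppose that $|p_N(a+\beta)|\le e^{C_1N}$ whenever all $|\beta_j|\le1$ on $[0,1]$, where $C_1$ may depend on $a$. For every $\eta>0$ there is $\varrho<1$, and there is $\eta'\in(0,\eta]$, such that the following holds almost surely. For all $m,A,c>0$ and all large $N$,
\[
 \log|p_N(a+s+\beta)|\le(1-\eta')\log|p_N(a)|+\eta'C_1N+N^{2/3}
\]
whenever the $s_j$ are polynomials in $\phi$ of degree at most $m$ with coefficients bounded by $Ah$, and the $\beta_j$ are holomorphic and bounded by $e^{-cN}$ on $\Omega_\varrho$. If only $a_0$ is random, the same holds for perturbations of $a_0$.
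\end{corollary}

\begin{proof}
Choose $\varrho_*<1$ with $[0,1]\subset\Omega_{\varrho_*}$, and let $\varrho>\varrho_*^{1/4}$. Expand $\beta$ in powers of $\phi$, and let $\beta^t$ be obtained by replacing $\phi$ by $t\phi$. For $|t|\le\varrho_*^{-1/2}$ we have $\beta^t=O(e^{-cN})$ on $[0,1]$, so $|p_N(a+s+\beta^t)|\le e^{C_1N}$. For $|t|=\varrho^2$ the $k$-th coefficient of $\beta^t$ is at most $e^{-cN}\varrho^k$, so Lemma~\ref{lem:stable} applies to $s+\beta^t$. Now use the three circles theorem at $t=1$. The weight $\eta'$ of the outer circle tends to $0$ as $\varrho\to1$.
\end{proof}

\section{The spectral curve and gauge transformations}\label{sec:curve}

In this section and the next, the energy is absorbed in $a_0$. We fix a symbol $a$, holomorphic in $\Omega$, with the following property.
\begin{enumerate}
\item[(G)] The zeros of $a_da_{-d}$ are simple and avoid $[0,1]$; the value $0$ is regular for $a$ on $\Omega\times\C^*$; and the roots of $a(0,\cdot)$ and $a(1,\cdot)$ are simple.
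\end{enumerate}
Given $\varrho<1$ with $[0,1]\subset\Omega_\varrho$, choose $\varrho<\varrho_0<\dots<\varrho_4<1$ so that neither $a_da_{-d}$ nor the discriminant of $z^da$ vanishes on $\{\varrho_0\le|\phi|\le\varrho_4\}$. We abbreviate $\Omega_{\varrho_j}$ to $\Omega^j$. Let $\PP$ be the space of symbols whose coefficients are polynomials in $\phi$ of degree at most $m$; the number $m$ is fixed in Lemma~\ref{lem:linear}. For $s$ in a small closed ball $\mathcal S\subset\PP$ about $0$ put
\[
 M_s=M[(a+s)^h]=P_s^{-1}Q_s,\qquad \varpi=\det P_s\det Q_s .
\]
All estimates are uniform in $s$ and in small $h$.

\subsection{Perturbations and periods}
The pair $(P_s,Q_s)$ has rank $n$ at every $x$. Hence the graph $\{(u,u^+):P_su^+=Q_su\}$ of $M_s$ is a holomorphic map into the Grassmannian of $n$-planes in $\C^{2n}$, even at the poles of $M_s$. We measure perturbations in this Grassmannian. Holomorphic vector bundles over $\Omega$ are trivial, so there is a fixed holomorphic pair $(P_*,Q_*)$ that completes $(P_s,Q_s)$ to an invertible $2n\times2n$ matrix on $\overline{\Omega^4}$. The formula
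\[
 M_s\dotplus B=(P_s+BP_*)^{-1}(Q_s+BQ_*),
\]
with $B$ a small $n\times n$ matrix, then defines a chart about $M_s(x)$.

Left and right multiplication by invertible matrices are holomorphic operations on the Grassmannian. We write $\alpha_+Z$ and $\alpha_-Z$ for the tangent vectors $B$ that correspond to the variations $ZM_s$ and $M_sZ$. A gauge transformation acts by $(G\cdot M)(x)=G(x+h)M(x)G(x)^{-1}$, and
\begin{equation}\label{eq:gauge}
 \T_N(G\cdot M)=\wedge^dG(1)\;\T_N(M)\;\wedge^dG(0)^{-1}.
\end{equation}

The \emph{spectral curve} $\overline C_s\subset\Omega^3\times\mathbb P^1$ is the zero set of $\mathcal F=\det(zP_s-Q_s)=z^d(a+s)^h$. By (G) it is smooth. At its \emph{punctures}, the points with $z=0$ or $z=\infty$, the function $z^{\pm1}$ is a local coordinate. Let $C_s$ be the complement of the punctures, and let $\partial_s\subset C_s$ consist of the $2n$ points over $0$ and $1$. For small $s$ and $h$ these curves form a topologically trivial family.

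A holomorphic tangent vector $B$ changes $\mathcal F$ and the eigenvalues at rates $\dot{\mathcal F}$ and $\dot z$. The form
\[
 \omega_B=\frac{\dot z}z\,dx=-\frac{\dot{\mathcal F}\,dx}{z\mathcal F_z}=\frac{\dot{\mathcal F}\,dz}{z\mathcal F_x}
\]
is holomorphic on $C_s$ and has at most simple poles at the punctures. For $v\in\PP$ let $B_v$ be the derivative of $M_s$ in the direction $v$, and put $\omega_v=\omega_{B_v}$.

\begin{lemma}\label{lem:linear}
\textup{(i)} If $m$ is large and $\mathcal S$ is small, the map $v\mapsto[\omega_v]$ from $\PP$ to $H^1(C_s,\partial_s;\C)$ is onto, with a uniformly bounded right inverse.

\textup{(ii)} Let $B$ be holomorphic and bounded by $\tau$ on $\Omega_t$, where $\varrho_1\le t\le\varrho_3$, and let $\omega_B=df$. Normalize $f$ to vanish at a point of $\partial_s$ on each component. Then $Z_0=f(x,M_s)$ is holomorphic and commutes with $M_s$, and
\[
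 B=\alpha_+Z_0'+(\alpha_+-\alpha_-)Z_1
\]
with $Z_1$ holomorphic. The functions $Z_0$, $Z_0'$ and $Z_1$ are $O(\tau)$ on $\Omega_t$.
\end{lemma}

\begin{proof}
(i) Take $s=0$ and $h=0$, and work over $\Omega^4$. The curve has no compact component. Hence every relative class is represented by a holomorphic form with at most simple poles at the punctures \cite[Chapter~3]{Fo81}. Dividing such a form by $dx/(z\mathcal F_z)$ gives a section of $\mathcal O(n)$ on the curve. Since $H^1(\Omega^4\times\mathbb P^1,\mathcal O)=0$, this section extends to $\Omega^4\times\mathbb P^1$. So the form is $\omega_v$ for a holomorphic symbol $v$. Surjectivity survives approximation by Taylor polynomials in $\phi$, and small changes of $s$ and $h$.

(ii) An exact form has no residues, so $f$ is holomorphic at the punctures. Near any $x$, a suitable M\"obius transform $(M_s-z_*)^{-1}$ is a holomorphic matrix with a cyclic vector, and this transform commutes with conjugation. By Weierstrass division, $f$ is locally a polynomial in the eigenvalue of that matrix, with holomorphic coefficients. Hence $Z_0$ is holomorphic. Cyclicity also shows that $\alpha_+-\alpha_-$ has constant corank $n$. Its image consists of the variations that preserve the spectrum to first order.

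In an eigenbasis the diagonal entries of $Z_0'$ are the values of $df/dx$, so $\omega_{\alpha_+Z_0'}=df$. Therefore $B-\alpha_+Z_0'$ is a section of the image bundle. We obtain $Z_1$ from a right inverse of $\alpha_+-\alpha_-$ on this bundle that is holomorphic in $(x,s,h)$; it exists because the base is Stein. Finally, integration gives $f=O(\tau)$. Near $\partial\Omega_t$ the roots are simple, finite and nonzero, so $Z_0,Z_0'=O(\tau)$ there. The maximum principle gives the same bound inside.
\end{proof}

\subsection{A normal form}
Up to exponentially small errors, every small holomorphic perturbation can be absorbed in $s$.

\begin{proposition}\label{prop:nf}
Let $\varrho_1\le t'<t''\le\varrho_3$, and let $B$ be holomorphic and $O(h^2)$ on $\Omega_{t''}$. There are $s'=s+O(h^2)$ and a holomorphic $G=1+O(h)$ such that
\[
 G\cdot(M_s\dotplus B)=M_{s'}\dotplus O(e^{-cN})\quad\text{on }\Omega_{t'} .
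\]
\end{proposition}

\begin{proof}
Suppose that $|B|\le\tau=O(h^2)$ on $\Omega_t$. By Lemma~\ref{lem:linear} there is $v=O(\tau)$ for which $\omega_v-\omega_B$ is exact, and then $B_v-B=\alpha_+Z_0'+(\alpha_+-\alpha_-)Z_1$. Put $G=(1+Z_1)e^{Z_0/h}$, so that $G=1+O(\tau/h)$. Conjugation by $e^{Z_0/h}$ fixes $M_s$, and hence
\[
 G(M_s\dotplus B)G^{-1}=M_s\dotplus\bigl(B+(\alpha_+-\alpha_-)Z_1+O(\tau^2/h)\bigr).
\]
Let $K$ be a large constant. On $\Omega_{t-Kh}$ the Cauchy estimates for $Z_0''$ and $Z_1'$ give
\[
 G(x+h)G(x)^{-1}=1+Z_0'+O(\tau/K+\tau^2/h).
\]
Thus $G\cdot(M_s\dotplus B)=M_{s+v}\dotplus O(\tau/K+\tau^2/h)$ there. For a suitable $K$ and small $h$ the new error is at most $\tau/2$. We repeat this step $\lfloor(t''-t')N/K\rfloor$ times. The changes in $s$ and in $G$ are bounded by geometric series.
\end{proof}

Call a meromorphic function $g$ on $\overline C_s$ \emph{admissible} if it has no zeros or poles on $C_s$ and if, at each puncture, either $g$ or $g/z$ is finite and nonzero. Call $v\in\PP$ admissible if $\omega_v=d\log g$ for such a $g$. Small loops about the punctures form part of a basis of $H_1(C_s,\Z)$. By Lemma~\ref{lem:linear}(i), the admissible vectors therefore generate the group of all $v$ for which $\omega_v$ has periods in $2\pi\ii\Z$ on closed cycles. In particular they span $\PP$.

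\begin{proposition}\label{prop:unit}
Let $v$ and $B$ be bounded, let $g^{\pm1}$ be bounded on $\partial_s$, and let $\omega_B+d\log g=\omega_v$. Assume one of the following:
\begin{enumerate}[(a)]
\item $g$ has no zeros or poles on $\overline C_s$, and $\widetilde M=M_s\dotplus(hB+O(h^2))$ on $\Omega^3$;
\item $g$ is admissible, $B=0$ and $\widetilde M=M_s$.
\end{enumerate}
Then there are $G=(1+O(h))\,g(x,M_s)$, with the first factor holomorphic, and $s'=s+hv+O(h^2)$ such that $G\cdot\widetilde M=M_{s'}\dotplus O(e^{-cN})$ on $\Omega^2$. In case \textup{(b)}, for every small matrix function $X$,
\begin{equation}\label{eq:Theta}
 G\cdot(M_s\dotplus\varpi X)=M_{s'}\dotplus\Theta(x,X(x)),
\end{equation}
where $\Theta$ is holomorphic and bounded on $\Omega^2\times\{|X|<c\}$.
\end{proposition}

In case (a) the matrix $G$ is holomorphic and invertible, so it acts in this pointwise manner on all small perturbations of $\widetilde M$, without the factor $\varpi$.

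\begin{proof}
Put $G_0=g(x,M_s)$. It is holomorphic and invertible except under the zeros and poles of $g$. Near such a point the fibre contains only one puncture, so $G_0=UM_s$ with $U=(g/z)(x,M_s)$ holomorphic and invertible. There
\[
 G_0\cdot(M_s\dotplus\varpi X)=U(x+h)\,M_s(x+h)\,\bigl[(M_s\dotplus\varpi X)M_s^{-1}\bigr](x)\,U(x)^{-1}.
\]
The bracket equals $(1+\varpi P_s^{-1}XP_*)^{-1}(1+\varpi P_s^{-1}XQ_*Q_s^{-1}P_s)$, which is holomorphic and invertible for small $X$. So in all cases the transformed plane depends holomorphically on $x$, on $X$ and on the shift $h$. It reduces to $M_s$ when $X$ and the shift vanish.

Consequently $G_0\cdot\widetilde M=M_s\dotplus(hB'+O(h^2))$ on a slightly smaller domain. First-order perturbation of simple eigenvalues gives $\omega_{B'}=\omega_B+d\log g=\omega_v$. By Lemma~\ref{lem:linear}(ii), $B_v-B'=(\alpha_+-\alpha_-)Z_1$. The further gauge transformation $1+hZ_1$ leads to $M_{s+hv}\dotplus O(h^2)$, and Proposition~\ref{prop:nf} applies.
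\end{proof}

\subsection{Return to scalar symbols}

\begin{lemma}\label{lem:scalar}
Let $X$ be holomorphic and bounded by a small $\tau$ on $\Omega_t$, where $\varrho<t\le\varrho_0$. Then on $\Omega_\varrho$ there are a holomorphic $G=1+O(\tau)$ and a holomorphic symbol $\beta=O(\tau)$ with $G\cdot(M_s\dotplus X)=M[(a+s+\beta)^h]$.
\end{lemma}

\begin{proof}
Let $P^\flat=(1,0)+O(\tau)$ and $Q^\flat=(0,1)+O(\tau)$ be the first $n-1$ rows of the perturbed pair; here $1$ is the identity of size $n-1$. Consider the equations
\[
 u_{j+1}P^\flat(x-(j+1)h)=u_jQ^\flat(x-jh),\qquad1\le j\le n-2,
\]
for rows $u_1,\dots,u_{n-1}\in\C^{n-1}$. There is one more unknown than there are equations. For $X=0$ the solutions are the multiples of $(u_j)=(e_j^T)$, so the system has full rank. Hence it has a holomorphic solution $u_j(x)=e_j^T+O(\tau)$.

Let $H(x)$ have the rows $u_j(x+jh)$. The equations say that the two prescriptions $HP^\flat=(1,0)G(x+h)$ and $HQ^\flat=(0,1)G(x)$ are compatible, so they define $G=1+O(\tau)$. After this gauge transformation and multiplication by $H$, the first $n-1$ rows are those of a companion pair. Subtracting multiples of them from the last row produces a companion pair within $O(\tau)$ of $(P_s,Q_s)$. Shifting the $j$-th coefficient by $-jh/2$ gives $\beta$.
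\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We keep the notation of Section~\ref{sec:curve}. Choose $C_0>0$ so that
\[
 e^{-C_0N}\le\|\T_N(M_s\dotplus X)\|\le e^{C_0N}\qquad\text{for }s\in\mathcal S\text{ and }|X|\le c\text{ on }[0,1].
\]
Let $\varepsilon\in(0,C_0)$ be smaller than the exponent $c$ in Proposition~\ref{prop:nf} for $(t',t'')=(\varrho_1,\varrho_2)$. Fix an integer $k_0>3C_0/\varepsilon$, and put $\A=\overline{\Omega^1}\setminus\Omega^0$. Choose $\chi\in C_c^\infty(\Omega^1)$ equal to $1$ near $\overline{\Omega^0}$. Choose a smooth weight $\psi\colon\C\to[\varepsilon,3C_0]$ that equals $\varepsilon$ on $\supp\nabla\chi$ and equals $3C_0$ off a compact subset of $\A^\circ$.

\subsection{The response to poles}
For $0\le k\le k_0$ let $\mathcal X_k$ be the set of all
\[
 p=\bigl(s,\ I,\ J,\ (y_i,z_i,z_i')_{1\le i\le k}\bigr).
\]
Here $s\in\mathcal S$ and $y_i\in\A$. The numbers $z_i,z_i'$ are roots of $(a+s)(y_i,\cdot)$, possibly equal. The entries $I$ and $J$ are ordered $d$-tuples of distinct roots at $x=1$ and $x=0$. Thus $\mathcal X_k$ is a finite unramified covering of $\mathcal S\times\A^k$, and $(s,y)$ are local coordinates on it.

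Let $\mathsf e_i$ be the matrix unit, in the eigenbasis of $M[a+s](y_i)$, that sends the eigenvector of $z_i'$ to that of $z_i$. Let $R_i$ be the tangent vector at $y_i$ that corresponds to the variation $\mathsf e_i$ when $h=0$. We write $D$ for the derivative in the chart, and we put
\begin{gather*}
 F_N(p)=D^k\T_N(M_s)\Bigl[\frac{R_1}{x-y_1},\dots,\frac{R_k}{x-y_k}\Bigr]_{IJ},\qquad
 \psi(p)=\sum_i\psi(y_i),\\
 w_N(s)=\max_{k\le k_0}\ \max_{p\text{ over }s}|F_N(p)|e^{-N\psi(p)} .
\end{gather*}
The function $F_N$ is holomorphic, so $\log w_N$ is continuous and plurisubharmonic. We have $ce^{-C_0N}\le w_N\le Ce^{C_0N}$. Points with some $\psi(y_i)=3C_0$ contribute only $O(e^{-2C_0N})$. Hence at a maximum the $y_i$ lie in a fixed compact subset of $\A^\circ$.

For $X\in C^1_c(\Omega^1)$ put $\|X\|_N=\sup e^{N\psi}|\bar\partial X|$. For a matrix function $Y$ on $[0,1]$ put
\[
 [Y]=\inf\bigl\{\|X\|_N+N^2\sup\nolimits_{\Omega^2}|B|\ :\ Y=X+B\text{ on }[0,1],\ B\text{ holomorphic on }\Omega^2\bigr\}.
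\]
From now on $s$ stays away from $\partial\mathcal S$. We write $\widehat w_N(s)$ for the maximum of $w_N$ over a ball of radius $Ch^2$ about $s$.

\begin{lemma}\label{lem:ball}
If $[Y]<1$, then $\|\T_N(M_s\dotplus Y)\|\le C\widehat w_N(s)$.
\end{lemma}

\begin{proof}
First let $B=0$ and $\|X\|_N=O(1)$. The Cauchy--Pompeiu formula
\[
 X(x)=\frac1\pi\int\frac{\bar\partial X(y)}{x-y}\,dA(y)
\]
shows that $X=O(e^{-\varepsilon N})$ everywhere. Restricting the integral to $\A$ changes $X$ by $O(e^{-3C_0N})$, and hence changes $\T_N$ by $O(e^{-2C_0N})$. Truncating the Taylor series of $\T_N$ at order $k_0$ causes an error of the same size. Each remaining term is an integral of the functions $F_N(p)$ against a density $O(e^{-N\psi(p)})$. So $\|\T_N(M_s\dotplus X)\|\le Cw_N(s)$.

In general, apply Proposition~\ref{prop:nf} to $B$. It gives
\[
 G\cdot(M_s\dotplus(B+X))=M_{s'}\dotplus\Theta(x,X(x))\quad\text{on }\Omega^1,
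\]
with $\Theta$ holomorphic and bounded, and $\Theta(x,0)=O(e^{-\varepsilon N})$. By the chain rule and the choice of $\psi$, we have $\|\chi\Theta(x,X)\|_N=O(1)$. The first case and \eqref{eq:gauge} give the claim.
\end{proof}

By the Cauchy inequalities, for $[Y]<\frac12$ and $l\le k_0+1$,
\begin{equation}\label{eq:multi}
 \|D^l\T_N(M_s\dotplus Y)[Y_1,\dots,Y_l]\|\le C\widehat w_N(s)\,[Y_1]\cdots[Y_l].
\end{equation}
Let $f$ be holomorphic and bounded on $\Omega^2$, and let $S$ be a nonempty set of indices. Then
\begin{equation}\label{eq:cost}
 [f]\le CN^2,\qquad \Bigl[f\big/\prod\nolimits_{i\in S}(x-y_i)\Bigr]\le N^C\exp\bigl(N\max\nolimits_{i\in S}\psi(y_i)\bigr).
\end{equation}
For the second bound, multiply by $\chi$ and by cutoffs at scale $h$ that vanish near the poles.

Call a term \emph{negligible} if it is $O(e^{-cN})\widehat w_N(s)e^{N\psi(p)}$. Since $\psi\ge\varepsilon$, the bounds \eqref{eq:multi} and \eqref{eq:cost} have the following consequence. A derivative of $\T_N$ in which each of the $k$ poles occurs at most once is negligible if some pole is missing, or if two poles occur in the same argument.

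Now let $X_t=\sum t_iR_i/(x-y_i)$. Let $\Theta$ be holomorphic and bounded on $\Omega^2\times\{|X|<c\}$, with $\Theta(x,0)=O(e^{-cN})$. Up to negligible terms, the chain rule gives
\begin{equation}\label{eq:rule}
 \partial_{t_1}\cdots\partial_{t_k}\T_N\bigl(M_s\dotplus\Theta(x,X_t)\bigr)\Big|_{t=0}
 =D^k\T_N(M_s)\Bigl[\dots,\frac{\Theta_X(y_i,0)R_i}{x-y_i},\dots\Bigr].
\end{equation}
Indeed, higher derivatives of $\Theta$ put two poles in one argument. Replacing $\Theta_X(x,0)$ by $\Theta_X(y_i,0)$ changes an argument by a function without a pole. The displacement $\Theta(x,0)$ of the base point is negligible by \eqref{eq:multi} with $l=k+1$.

\subsection{Three relations}
Attach to $p$ the divisor
\[
 \partial p=\sum_{z\in I}(1,z)-\sum_{z\in J}(0,z)+\sum_i\bigl((y_i,z_i')-(y_i,z_i)\bigr).
\]
We write $g(\partial p)$ for the corresponding product of values of $g^{\pm1}$, identifying each root with the nearby root of $(a+s)^h$. Put $z_I=\prod_{z\in I}z$. The notation $F_N(p;\dots)$ means that the listed coordinates of $p$ have been moved. The sign $\equiv$ means equality up to
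\[
 O(h)\bigl(\widehat w_N(s)+\widehat w_N(s')\bigr)e^{N\psi(p)} .
\]

\begin{lemma}\label{lem:relations}
Let the $y_i$ lie in a fixed compact subset of $\A^\circ$, and let $v$ and $g^{\pm1}|_{\partial_s}$ be bounded.
\begin{enumerate}[(i)]
\item With $s'=s$, we have $z_iF_N(p)\equiv z_i'F_N(p;y_i-h)$.
\item If $g$ is admissible and $d\log g=\omega_v$, then $g(\partial p)F_N(p)\equiv F_N(p;s')$ for some $s'=s+hv+O(h^2)$.
\item If $g=e^f$ and $df=\omega_v+x\,dz/z$, then for some $s'=s\pm hv+O(h^2)$,
\[
 F_{N\pm1}(p)\equiv\bigl(z_I/g(\partial p)\bigr)^{\pm1}F_N(p;s',y\pm hy).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $Z=\mathsf e_i/(x-y_i)$. The infinitesimal form of \eqref{eq:gauge} at $M_s\dotplus X$ is
\[
 D\T_N\bigl[\alpha_+Z(x+h)-\alpha_-Z(x)\bigr]=Z(1)\T_N-\T_NZ(0),
\]
where $Z$ acts on $\wedge^d\C^n$ as a derivation and $\alpha_\pm$ depend holomorphically on $(x,X(x))$. Differentiate in the directions of the other $k-1$ poles. The right-hand side becomes negligible, and so does every term in which $\alpha_\pm$ is differentiated. In the remaining terms we freeze $\alpha_\pm$ at the pole. It remains to note that $\alpha_+\mathsf e_i=z_i'R_i+O(h)$ and $\alpha_-\mathsf e_i=z_iR_i+O(h)$ there.

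(ii) Insert $X=\sum t_iR_i/(\varpi(y_i)(x-y_i))$ in \eqref{eq:Theta}, use \eqref{eq:gauge}, and apply \eqref{eq:rule} to both sides. Up to $O(h)$, the matrix $G$ is diagonal in the eigenbases at $0$, $1$ and $y_i$. It multiplies the entry $(I,J)$ by $\prod_Ig(1,z)/\prod_Jg(0,z)$, and it multiplies $R_i$ by $g(y_i,z_i)/g(y_i,z_i')$. This gives (ii).

(iii) Let $\theta=N/(N\pm1)$. For every matrix function $M$,
\[
 \T_{N+1}(M)=\wedge^dM(\theta)\,\T_N(M(\theta\,\cdot)),\qquad
 \T_{N-1}(M)=\wedge^dM(1)^{-1}\,\T_N(M(\theta\,\cdot)),
\]
with the respective values of $\theta$. Apply this to $M_s\dotplus X_t$, formed with the step $1/(N\pm1)$. Derivatives that fall on the first factor are negligible, and that factor contributes $z_I^{\pm1}$ up to $O(h)$. The dilation moves the poles to $y_i\pm hy_i$ and changes their residues by $O(h)$. It turns the unperturbed system into $M_s\dotplus(hB+O(h^2))$ with $\omega_B=\mp x\,dz/z$. Now use Proposition~\ref{prop:unit}(a) with $g^{\pm1}$ and $\pm v$, and argue as in (ii).
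\end{proof}

\subsection{Equicontinuity}
Choose a basis $v_1,\dots,v_q$ of $\PP$ that is admissible for $s=0$ and $h=0$. Write $s=\sum s^jv_j$, and let $m_N(t)$ be the maximum of $\log w_N$ on the polydisk $\max|s^j|\le t$.

\begin{lemma}\label{lem:holder}
There are $A,C,\gamma>0$ such that $m_N(t)\le m_N(Ah)+CNt^\gamma$ for all small $t$ and large $N$.
\end{lemma}

\begin{proof}
Fix $\vartheta\in(0,\frac12)$ with the following property: a plurisubharmonic function that is at most $1$ on the unit polydisk, and at most $0$ on $[-1,0]^q$, is at most $\frac13$ on the polydisk of radius $\vartheta$. Such a $\vartheta$ exists by the two-constants theorem in a slit disk, applied to one variable at a time.

For small $s$ and $h$ there is an admissible vector $v$ close to $v_j$, with the same periods. Lemma~\ref{lem:relations}(ii), applied at a maximizing $p$, gives
\[
 w_N(s)\le C\widehat w_N(s')+Ch\,\widehat w_N(s),\qquad s'=s+hv+O(h^2).
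\]
If the second term is the larger one, we can move $s$ by $O(h^2)$ and increase $w_N$ by a factor $cN$. This can be repeated only $O(N/\log N)$ times. Hence, for $s$ in a small polydisk and $N$ large,
\[
 w_N(s)\le Cw_N(s'')\quad\text{for some $s''$ with }\max_l\bigl|(s''-s-hv_j)^l\bigr|\le\frac{\vartheta^2h}{2q} .
\]
Let $t$ be small with $\vartheta^2t\ge2h$, and start from $s\in[-t,0]^q$. Take $\lfloor|s^j|N\rfloor$ such steps in the direction $v_j$, for each $j$. We arrive in the polydisk of radius $\vartheta^2t$. So $\log w_N\le m_N(\vartheta^2t)+CNt$ on $[-t,0]^q$, and by the choice of $\vartheta$,
\[
 m_N(\vartheta t)\le\tfrac23\bigl(m_N(\vartheta^2t)+CNt\bigr)+\tfrac13m_N(t).
\]
Fix a small $t_0$, and put $t_l=\vartheta^lt_0$ and $\delta_l=m_N(t_l)-m_N(t_{l+1})$. We have shown that $\delta_{l+1}\le\frac12\delta_l+CNt_l$ while $t_{l+2}\ge2h$. Thus $\delta_l\le CN(2/3)^l$ while $t_{l+1}\ge2h$. Summing over $l$ gives the lemma with $A=2/\vartheta$.
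\end{proof}

\subsection{Phases and Sard's theorem}
Let $p\in\mathcal X_k^\circ$. Suppose that $\partial p$ is the boundary of an integral chain $\Upsilon$ on the curve $C_s$, taken with $h=0$. Choose values $\lambda_i$ of $\log(z_i'/z_i)$. The \emph{phase}
\[
 \Phi=\log z_I+\sum_i\lambda_iy_i-\int_\Upsilon x\,\frac{dz}z
\]
continues holomorphically to any simply connected chart about $p$. Integration by parts gives
\begin{equation}\label{eq:dPhi}
 d_s\Phi(v)=\int_\Upsilon\omega_v,\qquad \partial_{y_i}\Phi=\lambda_i .
\end{equation}
Countably many charts cover the manifolds $\mathcal X_k^\circ$, and each chart carries only countably many phases.

\begin{proposition}\label{prop:limit}
The sequence $m_N(Ah)/N$ converges.
\end{proposition}

\begin{proof}
Let $|s|$ be a Hermitian norm on $\PP$. For large $\Lambda$ put
\[
 \Psi(p)=\Lambda|s|^2+\psi(p),\qquad \mathcal N_N=\max_{k\le k_0}\ \max_{\mathcal X_k}|F_N|e^{-N\Psi}.
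\]
The maximum is attained in a fixed compact part of some $\mathcal X_k^\circ$. By Lemma~\ref{lem:holder}, the quantity $\limsup_Nh|\log\mathcal N_N-m_N(Ah)|$ tends to $0$ as $\Lambda\to\infty$. It therefore suffices to prove that $h\log\mathcal N_N$ converges for each large $\Lambda$.

Suppose that it does not. By Sard's theorem we can choose a number $\alpha$, strictly between its lower and upper limits, that is not a critical value of $\Re\Phi-\Psi$ for any phase $\Phi$. The sequence $\mathcal N_Ne^{-\alpha N}$ has lower limit $0$ and upper limit $\infty$. So for infinitely many $N$,
\begin{equation}\label{eq:locmax}
 \mathcal N_{N+1}\le e^{\alpha}\mathcal N_N\quad\text{and}\quad\mathcal N_{N-1}\le e^{-\alpha}\mathcal N_N .
\end{equation}
Let $p_N$ be maximizers for these $N$. After passing to a subsequence, $p_N\to p\in\mathcal X_k^\circ$.

\emph{Rescaling.} In local coordinates, the holomorphic functions
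\[
 \zeta\mapsto F_N(p_N+h\zeta)/F_N(p_N)
\]
equal $1$ at the origin. On compact sets their moduli are at most $|e^{2\partial\Psi(p)\zeta}|+o(1)$. By the theorems of Montel and Liouville they converge to $e^{2\partial\Psi(p)\zeta}$. Write
\[
 2\partial\Psi(p)=\ell(ds)+\sum_i\lambda_i\,dy_i .
\]
By maximality, $w_Ne^{N\psi(p_N)}\le C|F_N(p_N)|$ within distance $O(h)$ of the $s$-coordinate of $p_N$. So the errors in Lemma~\ref{lem:relations} are $O(h|F_N(p_N)|)$, and we may divide by $F_N(p_N)$ and pass to the limit. By Lemma~\ref{lem:linear}(i), any data $v,g$ on the limiting curve $C_s$ are limits of such data on the nearby curves. Parts (i) and (ii) give
\begin{equation}\label{eq:quant}
 e^{\lambda_i}=z_i'/z_i,\qquad e^{\ell(v)}=g(\partial p)\quad\text{for admissible $g$ with }d\log g=\omega_v .
\end{equation}

\emph{Quantization.} Take $v=0$ and $g$ locally constant in \eqref{eq:quant}. It follows that $\partial p$ has degree zero on each component of $C_s$, so it bounds an integral chain $\Upsilon_0$. The linear form $\ell(v)-\int_{\Upsilon_0}\omega_v$ takes values in $2\pi\ii\Z$ on admissible vectors. Hence it does so on all $v$ for which $\omega_v$ has periods in $2\pi\ii\Z$. In particular it vanishes on the linear subspace where $\omega_v$ is exact. By Lemma~\ref{lem:linear}(i) it is given by integration over an integral cycle.

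Adding this cycle to $\Upsilon_0$ yields a chain $\Upsilon$ with $\ell(v)=\int_\Upsilon\omega_v$ for all $v$. Let $\Phi$ be the phase defined by $\Upsilon$ and the $\lambda_i$. By \eqref{eq:dPhi}, $d\Phi=2\partial\Psi$ at $p$. Thus $p$ is a critical point of $\Re\Phi-\Psi$.

\emph{The critical value.} Choose $v$ so that $\omega_v+x\,dz/z$ is exact. Lemma~\ref{lem:relations}(iii) gives
\[
 \frac{F_{N\pm1}(p_N)}{F_N(p_N)}\longrightarrow
 \Bigl[z_I\exp\Bigl(\ell(v)+\sum_i\lambda_iy_i-\int_\Upsilon\Bigl(\omega_v+x\frac{dz}z\Bigr)\Bigr)\Bigr]^{\pm1}=e^{\pm\Phi(p)} .
\]
Since $|F_{N\pm1}(p_N)|e^{-(N\pm1)\Psi(p_N)}\le\mathcal N_{N\pm1}$, the two inequalities \eqref{eq:locmax} force $\Re\Phi(p)-\Psi(p)=\alpha$. This contradicts the choice of $\alpha$.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:sandwich}
Assume \textup{(G)}, and let $[0,1]\subset\Omega_\varrho$ with $\varrho<1$. There are a real number $L$, symbols $s_N=O(h)$ in $\PP$, and symbols $\beta_N$, holomorphic and $O(e^{-cN})$ on $\Omega_\varrho$, such that
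\[
 \limsup h\log|\det T_N(a)|\le L\le\liminf h\log|\det T_N(a+s_N+\beta_N)| .
\]
\end{proposition}

\begin{proof}
Put $L=\lim hm_N(Ah)+\int_0^1\log|a_d|\,dx$. The first inequality follows from \eqref{eq:det} and $\|\T_N(M_0)\|\le Cw_N(0)$.

For the second, take a point $p$ at which $m_N(Ah)$ is attained, so that $s=O(h)$. By the Cauchy inequality there are numbers $t_i$ with $|t_i|=e^{-N\psi(y_i)}$ for which $\T=\T_N(M_s\dotplus X_t)$ has norm at least $ce^{m_N(Ah)}$. The function $X_t$ is holomorphic and $O(e^{-\varepsilon N})$ on compact subsets of $\Omega^0$.

By Lemma~\ref{lem:linear}(i) there are bounded $v$ with $\omega_v=df$ such that $g=e^f$ takes any prescribed signs on $\partial_s$. The gauge transformation of Proposition~\ref{prop:unit}(a), with $B=0$, multiplies each $\T_{IJ}$ by $\prod_Ig\prod_Jg$, up to an error $O(h\|\T\|)$. These factors are distinct characters of $\{\pm1\}^{2n}$. By their orthogonality and \eqref{eq:corner}, some choice of signs makes the corner entry at least $c\|\T\|$ in modulus.

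The transformed system is $M_{s'}\dotplus X'$, with $s'=O(h)$ and $X'$ holomorphic and exponentially small on compact subsets of $\Omega^0$. Lemma~\ref{lem:scalar} makes it a companion system and changes the corner entry by $o(\|\T\|)$. Now apply \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $a$ be a fixed holomorphic symbol plus a Gaussian symbol. The random constant terms ensure that, almost surely, the zeros of $a_da_{-d}$ are simple and avoid $[0,1]$. Then $a-E$ satisfies (G) for almost every $E$, by Sard's theorem. By Fubini's theorem, almost surely Corollary~\ref{cor:stable} holds for $p_N=\det T_N(a-E)$, for almost every $E$ and all rational $\eta>0$.

Fix such $a$ and $E$, and put $u_N=\Pot{\mu_N(a)}(E)$. Given $\eta$, apply Proposition~\ref{prop:sandwich} with the radius $\varrho$ from Corollary~\ref{cor:stable}. We obtain
\[
 \limsup u_N\le L\le(1-\eta')\liminf u_N+\eta'C_1 .
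\]
In particular $\liminf u_N$ is finite. The constant $C_1$ does not depend on $\eta$, so letting $\eta\to0$ shows that $u_N$ converges. Thus the potentials converge almost everywhere. The measures are supported in a fixed disk, and hence they converge weakly.
\end{proof}

\section{Thin domains and the two actions}\label{sec:thin}

\subsection{Two solutions near a crossing point}
By compactness we may assume that $O$ is a small disk about $E_0\in\Sreg(a^0)$. Let $x_0$ be a crossing point of $E_0$ for $a^0$. Choose $\delta>0$, and then $O$ and $r_0$, so small that the following holds on the rectangle $|\Re x-x_0|\le9\delta$, $|\Im x|\le r$. The roots $z_\pm$ of $a=E$ are separated in modulus from the other roots, and
\[
 \Re\partial_x\lambda\le-c,\qquad c\le\Im\lambda\le2\pi-c,\qquad \Gamma\subset\{|\Re x-x_0|<\delta/4\}.
\]
These constants $c$, and those in the errors $e^{-cN}$ below, are independent of $r$. We take $r$ much smaller than all of them and than $\delta^2$. Such errors are then small compared with $e^{-NU_\pm}\ge e^{-2\pi rN}$.

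Put $W=\wedge^dM[a-E]$ and $W_N=\wedge^dM[(a-E)^h]$. The two largest eigenvalues of $W$ are $\rho_\pm=z_1\cdots z_{d-1}z_\pm$, and a gap separates them from the rest. On the rectangle we divide $W$ and $W_N$ by $\rho_-$, so that these eigenvalues become $e^\lambda$ and $1$. The first dominates to the left of $\Gamma$, and the second to the right.

Let $S(x)=\int_{x_c}^x\lambda$, and let $\hat x$ be the point of $\Gamma$ at the height of $x$. Let $U_\pm(t)$ be the integrals \eqref{eq:actions} with $t$ in place of $r$. Then
\begin{equation}\label{eq:S}
 \Re S(\hat x)=-U_+(t)\ \text{ if }\Im x=t\ge0,\qquad
 \Re S(\hat x)=2\pi t-U_-(t)\ \text{ if }\Im x=-t\le0 .
\end{equation}
Put $S_*(x)=\Re S(x)$ to the left of $\Gamma$ and $S_*(x)=\Re S(\hat x)$ to the right.

\begin{lemma}\label{lem:solutions}
On $\{|\Re x-x_0|<3\delta/2,\ |\Im x|<r\}$ there are a holomorphic column $v$ and a holomorphic row $w$ with the following properties, locally uniformly.
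\begin{enumerate}[(i)]
\item $\|v\|\le e^{NS_*+o(N)}$ and $\|w\|\le e^{N(\Re S(\hat x)-S_*)+o(N)}$. Equality holds for $v$ on $\Gamma$ and to its left, and for $w$ on $\Gamma$ and to its right.
\item $v(x+h)=W_N(x)v(x)$ and $w(x)=w(x+h)W_N(x)$, up to $e^{-cN}$ times the bounds in \textup{(i)}.
\item The direction of $v$ to the left of $\Gamma$, and that of $w$ to its right, tend to the dominant eigendirection. On $\Gamma$ both directions approach the planes spanned by the eigenvectors of $\rho_\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\Re x-x_0+5\delta|<2\delta$. Start with the dominant eigenvector $\lfloor\delta N\rfloor$ steps to the left of $x$, transport it to $x$, and normalize the result $\tilde v(x)$ by $\mathbf l(x)\tilde v(x)=1$. By Lemma~\ref{lem:cone},
\[
 W_N(x)\tilde v(x)=e^{\lambda_N(x)}\tilde v(x+h)+O(e^{-cN}),
\]
where $\lambda_N$ is holomorphic and tends to $\lambda$.

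Next we solve $\kappa(x+h)-\kappa(x)=\lambda_N(x)$. Write $\lambda_N$ as a Cauchy integral over the boundary of this rectangle, whose centre we call $x_*$. For $\Re t\ge\Re x_*$ replace the kernel $1/(t-x)$ by
\[
 \sum_{j\ge1}\Bigl(\frac1{t-x+jh}-\frac1{t-x_*+jh}\Bigr),
\]
and for $\Re t<\Re x_*$ by minus the same sum over $j\le0$. This gives a holomorphic solution with $h\kappa'\to\lambda$ locally uniformly. After adding a constant we have $h\kappa\to S$.

Define $v$ by transporting $e^\kappa\tilde v$ through $\lfloor5\delta N\rfloor$ steps to the right. Define $w$ in the same way from the other side. Now apply Lemma~\ref{lem:cone} on each side of $\Gamma$. The factors within distance $\eta$ of $\Gamma$ change norms by at most $e^{\pm C\eta N}$, and $\eta$ is arbitrary. This proves (i), (ii) and the first part of (iii). The second part holds because an arbitrarily narrow cone about the plane of $\rho_\pm$ is invariant for large $N$.
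\end{proof}

\subsection{The size of a block}
Let $x'$ and $x''$ be the lattice points nearest to $x_0-\delta$ and $x_0+\delta$. Let $\Pi$ be the ordered product of the $W_N(kh)$, $x'\le kh<x''$, and put $\mathsf R=\exp(N\int_{x'}^{x''}\log\rho(W)\,dx)$. Lemma~\ref{lem:cone}, applied to the two outer quarters of the interval, gives
\begin{equation}\label{eq:block}
 \Pi=\kappa_\Pi\,(\mathbf r(x'')+o(1))(\mathbf l(x')+o(1))+O(e^{-cN}\mathsf R).
\end{equation}

\begin{proposition}\label{prop:block}
For each $E\in O$, almost surely, $h\log(|\kappa_\Pi|/\mathsf R)\to-\min\{U_+,U_-\}$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} The function $\W=wv$ is $h$-periodic up to $O(e^{-cN})$, and $|\W|\le e^{N\Re S(\hat x)+o(N)}$. Put $q(x)=e^{2\pi\ii x/h}$. Then
\[
 \W(y)=\frac1h\oint\frac{\W(x)\,dx}{q(x-y)-1},
\]
where we integrate over the boundary of $|\Re(x-y)|\le h/2$, $|\Im x|\le t$, with $|\Im y|<t<r$. The vertical sides cancel up to $O(e^{-cN})$. Using \eqref{eq:S} on the horizontal sides and letting $t\to r$, we get
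\begin{equation}\label{eq:wronskian}
 |\W(y)|\le e^{o(N)}\bigl(e^{-NU_+}+|q(y)|e^{-NU_-}\bigr).
\end{equation}
By Lemma~\ref{lem:solutions}, $w(x'')\Pi v(x')=\W(x')+O(e^{-cN})$ and $\|w(x'')\|\|v(x')\|=e^{o(N)}/\mathsf R$. Both vectors have asymptotically dominant directions. With \eqref{eq:block} this gives the upper bound.

\emph{Lower bound.} Assume $U_+\le U_-$. In the other case the same argument applies below the real axis, with the opposite sign of the linear term in \eqref{eq:test}. Given $\eta>0$, take $\varrho$ from Corollary~\ref{cor:stable}. Choose $r'<r''<r$ such that
\[
 r'>r-\eta,\qquad \overline{\Omega_\varrho}\subset\{|\Im x|<r'\},\qquad U_+(r')<U_-(r'') .
\]
Let $y$ be the point of $\Gamma$ at height $r'$. Since $\partial_x\lambda\ne0$, we may assume that $e^{\lambda(y)}\ne-1$.

Let $\dot W$ be the derivative of $W_N$ with respect to $a_0$, with the factor $\rho_-$ kept fixed. Put $\varphi(x)=w(x+h)\dot W(x)v(x)$. We claim that
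\begin{equation}\label{eq:phi}
 \max_{j=0,1,2}|\varphi(y+jh)|\ge e^{-NU_+(r')-o(N)} .
\end{equation}
Indeed, $\|v(y)\|\|w(y)\|$ has this size. Normalize $v(y)$ and $w(y)$ to unit length, and let $v_\pm$ and $w_\pm$ be their components belonging to $\rho_\pm$. By \eqref{eq:wronskian}, $w_+v_++w_-v_-\to0$. Hence $|w_-v_+|+|w_+v_-|$ is bounded below. With this normalization,
\[
 \varphi(y+jh)=\gamma_1w_-v_+e^{j\lambda(y)}+\gamma_2w_+v_-e^{-j\lambda(y)}+\gamma_{0,N}+o(1),
\]
where $\gamma_{0,N}$ does not depend on $j$. The numbers $\gamma_1,\gamma_2$ are the entries of
\[
 M^{-1}\partial M/\partial a_0=-a_d^{-1}M^{-1}e_ne_{d+1}^T
\]
between the eigenvectors of $z_+$ and $z_-$. They are nonzero, because $e_n$ is cyclic and the right eigenvectors have no zero entries. The numbers $1,e^{\pm\lambda(y)}$ are distinct, and \eqref{eq:phi} follows. We now replace $y$ by the point at which the maximum is attained.

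Perturb $a_0$ by $t\beta$, where
\begin{equation}\label{eq:test}
 \beta(x)=\frac{\exp\bigl(-N(x-y)^2-2\ii rN(x-y)\bigr)}{x-y} .
\end{equation}
The numerator is at most $e^{-N(\Re(x-y))^2}$ in modulus for $-r\le\Im x\le r'$. For $r'\le\Im x\le r$ this bound acquires a factor $e^{3rN(\Im x-r')}$. In particular $\beta$ is holomorphic and bounded on $\Omega_\varrho$. By Lemma~\ref{lem:solutions}(ii) and the residue theorem, at $t=0$ and up to $O(e^{-cN})$,
\[
 w(x'')\,\partial_t\Pi\,v(x')=\sum_{x'\le kh<x''}\beta(kh)\varphi(kh)
 =\frac1h\oint\frac{\beta\varphi\,dx}{q-1}-\frac{2\pi\ii}h\,\frac{\varphi(y)}{q(y)-1} .
\]
The contour is the rectangle with horizontal sides at the heights $\pm r''$ and vertical sides through $x'-h/2$ and $x''-h/2$. The vertical sides contribute $O(e^{-cN})$. Up to factors $e^{o(N)}$, the bottom contributes at most $e^{-NU_-(r'')}$ and the top at most $e^{-NU_+(r'')+3rN(r''-r')}$. Since $\Im\lambda>3r$, all these terms are exponentially smaller than \eqref{eq:phi}. Hence
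\[
 \|\partial_t\Pi\|\ge\mathsf R\,e^{-NU_+-o(N)} .
\]

By the Cauchy inequality there is $t$ with $|t|=e^{-\eta N}$ for which the perturbed block has norm at least $\mathsf Re^{-N(U_++\eta)-o(N)}$. Before normalization, and after multiplication by $\prod a_d^h(kh)$, the entries of the block are polynomials of degree $O(N)$ in the sampled values of $a$. Corollary~\ref{cor:stable} applies to them and gives $\|\Pi\|\ge\mathsf Re^{-N(U_++C\eta)}$ for large $N$. Let $\eta\to0$ and use \eqref{eq:block}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:planar} and Corollary~\ref{cor:false}}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Split the transfer product into one block for each crossing point and the products over the remaining intervals. For small $O$ and $r_0$, Lemma~\ref{lem:cone} applies to the latter. By Proposition~\ref{prop:block}, each block is also a scalar times $\mathbf r\,\mathbf l+o(1)$. At every junction the left and right dominant eigenvectors have a nonzero pairing. For all but finitely many $E$ the roots at $0$ and $1$ are simple, and then \eqref{eq:corner} shows that the corner entry is comparable to the product of the scalars. Formulas \eqref{eq:det} and \eqref{eq:pot}, together with Fubini's theorem, give \eqref{eq:planar}. Only perturbations of $a_0$ were used.

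Up to a harmonic function of $E$, the limit \eqref{eq:planar} equals $\sum_{x_c}\max\{G_+,G_-\}$. Here $G_\pm(E)=\max_{|t-x_0|\le\delta}H_\pm(t,E)$ and
\[
 H_+(t,E)=\Re\int_{x_0}^{t+\ii r}\lambda\,dx,\qquad H_-(t,E)=\Re\int_{x_0}^{t-\ii r}\lambda\,dx-2\pi r .
\]
These functions are $C^2$, harmonic in $E$ and strictly concave in $t$. The maxima are attained at $t=\Re x_\pm$. Implicit differentiation gives
\[
 \Delta G_\pm=\frac{|\nabla_E\partial_tH_\pm|^2}{|\partial_t^2H_\pm|}=\frac{|\partial_E\lambda(x_\pm,E)|^2}{|\Re\partial_x\lambda(x_\pm,E)|} .
\]
For the maximum of two $C^2$ functions, the absolutely continuous part of the Laplacian is almost everywhere the Laplacian of the larger one. This proves \eqref{eq:density}. The same computation with $r=0$ gives the density of $\M(a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
The set $\mathcal G$ is open by the implicit function theorem. For its density, consider the \emph{wall} $|z_d|=|z_{d+1}|$ in the space $\C^{n+1}$ of constant symbols, with $E=0$. Call a constant symbol \emph{bad} if $a_da_{-d}=0$. Call it bad also if it lies on the wall and has $z_d=z_{d+1}$, or a third root of the same modulus, or $\partial_E\lambda=0$. The function $\partial_E\lambda$ does not vanish identically, since it is unbounded as $z_+\to z_-$. Using the roots as coordinates, we see that the bad set is semialgebraic of real codimension at least two. The rest of the wall is a smooth hypersurface, and it is dense in the wall.

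Let $a$ be analytic; we may assume that $a_{\pm d}(\frac12)\ne0$. Take $E\in\supp\nu_{1/2}$. After a small affine perturbation, the curve $x\mapsto a(x,\cdot)-E$ crosses the smooth part of the wall transversally at $x=\frac12$. This crossing persists under small translations. By Sard's theorem, almost every translate of the curve misses the bad set, is transversal to the wall, and has its endpoints off the wall. For such a translate $E\in\Sreg$.

Now let $a^0\in\mathcal G$, and let $O\Subset\Sreg(a^0)$ be a disk. Part (1) follows from the Main Theorem and \eqref{eq:density}. For (2), let $u(a)$ be the right-hand side of \eqref{eq:planar}. Both $u(a)$ and $\Pot{\mu_N(a)}$ depend continuously on $a$ as elements of $L^1(O)$. Hence the symbols with
\[
 \liminf_{N\to\infty}\|\Pot{\mu_N(a)}-u(a)\|_{L^1(O)}=0
\]
form a $G_\delta$ subset of the ball. This set is dense by Theorem~\ref{thm:planar}. For each of its elements, some subsequential limit of $\mu_N(a)$ has $O$ in its support.
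\end{proof}

\section{Beyond analyticity}\label{sec:smooth}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
A $C^1$ curve has zero area, so almost surely $a_{\pm d}\ne0$ on $[0,1]$. Fix $\eta>0$. Any values bounded by $e^{-\eta N}$ on one diagonal of $T_N$ can be interpolated by a combination of the $e^{\pi\ii kx}$, $0\le k<2N$, with coefficients bounded by $e^{-\eta N}$. Since $\sigma_k^{1/|k|}\to1$, Lemma~\ref{lem:stable} applies. Almost surely, for almost every $E$ and all large $N$, changing the entries of the band by at most $e^{-\eta N}$ therefore multiplies $|\det T_N(a-E)|$ by at most $e^{N^{2/3}}$.

Each $\supp\nu_x$ has zero area. So for almost every $E$ the crossing points form a closed null set. Divide $[0,1]$ into $l$ intervals so that those containing a crossing point have total length less than $\eta$. At each division point, including $0$ and $1$, set aside $n$ consecutive rows. The corner entry in \eqref{eq:det} is then
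\[
 \langle Y_l\Pi_lY_{l-1}\cdots\Pi_1Y_0\rangle,
\]
where the $Y_i$ are the products over the rows set aside. By Lemma~\ref{lem:cone}, and by the invertibility of the factors on the exceptional intervals, for large $N$,
\[
 \prod_i\|\Pi_i\|\ge\exp\Bigl(N\int_0^1\log\rho(\wedge^dM[a-E])\,dx-C\eta N\Bigr),
\]
with $C$ independent of $\eta$ and $l$.

Since $e_n$ is cyclic, the map from the last rows of $n$ companion matrices to their product is a submersion wherever the factors are equal and invertible. The representation $\wedge^d$ is irreducible. Hence $Y_i$, regarded as a polynomial in the perturbations of $a_{-d},\dots,a_{d-1}$ in its $n$ rows, has coefficients that span $\operatorname{End}(\wedge^d\C^n)$, uniformly for large $N$. Suitable matrices of rank one and norm one, put in place of the $Y_i$, give a corner entry of modulus $\prod\|\Pi_i\|$. So the corner entry is a polynomial in all these perturbations, of degree at most $n(l+1)$, with some coefficient of modulus at least $c\prod\|\Pi_i\|$.

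By the Cauchy inequality, some perturbation of size $e^{-\eta N/(n(l+1))}$ makes the corner entry at least $ce^{-\eta N}\prod\|\Pi_i\|$ in modulus. The first paragraph applies with $\eta/(n(l+1))$ in place of $\eta$. With \eqref{eq:det} it gives
\[
 \liminf_{N\to\infty}\Pot{\mu_N(a)}(E)\ge\Pot{\M(a)}(E)-C\eta .
\]
Let $\eta\to0$ through rational values and use \eqref{eq:pot}. For the statement on prevalence take $\sigma_k=e^{-\sqrt{|k|}}$.
\end{proof}

\section{Open questions}\label{sec:open}

The Main Theorem does not identify the limit. We have a formula only for thin domains and regular energies. The proof of Proposition~\ref{prop:limit} suggests that in general the potential is the real part of an integral of $\log z\,dx$ over a chain on the spectral curve, with ends over $0$, $1$ and $\partial\Omega$. A rule for selecting this chain would unite the actions \eqref{eq:actions}, which end on the boundary, with those of \cite{Sh26}, which end at turning points.

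Convergence is proved here in the sense of measure, and we do not know whether it holds on a residual set of analytic symbols. For symbols with break points, Theorem~\ref{thm:planar} refutes the conjecture, but global existence of the limit would require an additional analysis of the junctions.

\begin{thebibliography}{99}

\bibitem{BPZ19} A.~Basak, E.~Paquette and O.~Zeitouni, \emph{Regularization of non-normal matrices by Gaussian noise -- the banded Toeplitz and twisted Toeplitz cases}, arXiv:1712.00042.

\bibitem{BlSt} P.~Blaschke and F.~\v{S}tampach, \emph{The asymptotic zero distribution of Lommel polynomials as polynomials of the order with a variable complex argument}, arXiv:1910.02271.

\bibitem{BMS10} W.~Bordeaux Montrieux and J.~Sj\"ostrand, \emph{Almost sure Weyl asymptotics for non-self-adjoint elliptic operators on compact manifolds}, arXiv:0903.2937.

\bibitem{Bo04} A.~Borodin, \emph{Isomonodromy transformations of linear systems of difference equations}, Ann. of Math. \textbf{160} (2004), 1141--1182.

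\bibitem{BLM} A.~Bourget, A.~Alvarez Loya and T.~McMillen, \emph{Spectral asymptotics for Kac--Murdock--Szeg\H{o} matrices}, arXiv:1610.00084.

\bibitem{Dy93} E.~M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

\bibitem{Fo81} O.~Forster, \emph{Lectures on Riemann Surfaces}, Springer, 1981.

\bibitem{GiSh26} D.~Giandinoto and B.~Shapiro, \emph{Structured random perturbations of tridiagonal twisted Toeplitz matrices}, arXiv:2604.20617.

\bibitem{HS08} M.~Hager and J.~Sj\"ostrand, \emph{Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators}, arXiv:math/0601381.

\bibitem{Hi67} I.~I. Hirschman, Jr., \emph{The spectra of certain Toeplitz matrices}, Illinois J. Math. \textbf{11} (1967), 145--159.

\bibitem{Ho83} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{HSY92} B.~R. Hunt, T.~Sauer and J.~A. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. \textbf{27} (1992), 217--238.

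\bibitem{KMS53} M.~Kac, W.~L. Murdock and G.~Szeg\H{o}, \emph{On the eigen-values of certain Hermitian forms}, J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

\bibitem{Ne84} A.~I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem{No26} L.~No\"el, \emph{Probabilistic Weyl law for twisted Toeplitz matrices with rough symbols}, arXiv:2604.07370.

\bibitem{Po92} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{SS60} P.~Schmidt and F.~Spitzer, \emph{The Toeplitz matrices of an arbitrary Laurent polynomial}, Math. Scand. \textbf{8} (1960), 15--38.

\bibitem{Sh26} B.~Shapiro, \emph{The enigma of locally Toeplitz matrices. I. Discrete Schr\"odinger operators with complex potential}, arXiv:2611.09301.

\bibitem{Za75} L.~Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

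\end{thebibliography}

\end{document}
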